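\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}

\begin{document}

\title{Nonzero proximate orders for log-convex sequences:\\ a short proof by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl~\cite{JSS} determined which logarithmically convex sequences define a nonzero proximate order, and which ones admit such an order. We deduce both theorems, in full, from two elementary inequalities for the associated function of the sequence. The proofs use only one-variable calculus. In particular, they require neither analytic proximate orders nor any theorem on regular variation.
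\end{abstract}

\section{Introduction}

The summability theory of A.~Lastra, S.~Malek and J.~Sanz~\cite{LMS} applies to asymptotic expansions whose remainders are controlled by a sequence $\M=(M_p)_{p\in\N_0}$, which takes the place of the Gevrey sequence $(p!^{\alpha})_{p\in\N_0}$. Its kernels, like the flat functions of~\cite{Sanz}, are built from a nonzero proximate order, and that order has to describe the growth of the function
\begin{equation}\label{eqM}
M(t):=\sup_{p\in\N_0}\log\frac{t^p}{M_p},\qquad t>0.
\end{equation}
The first candidate is $d_{\M}(t):=\log M(t)/\log t$. More generally, one may use any nonzero proximate order $\rho(t)$ for which $M(t)/t^{\rho(t)}$ eventually stays between two positive constants, and $\M$ is then said to admit $\rho(t)$.

Suppose that the quotients $m_p:=M_{p+1}/M_p$ are nondecreasing and tend to infinity. Continuing and correcting~\cite{Sanz,JS}, J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl obtained two main results. The first one~\cite[Th.~3.6]{JSS} says that $d_{\M}$ is a nonzero proximate order exactly when $(m_p)$ varies regularly with positive index, and it gives two further equivalent conditions. The second one~\cite[Th.~4.14]{JSS} says that $\M$ admits a nonzero proximate order exactly when it is equivalent to a sequence of the first kind. A later formulation of the second result adds a representation formula for the quotients; see~\cite[Subsect.~2.3]{JKLS}, which refers also to the thesis~\cite[Th.~2.2.19]{Thesis}. Related questions for weight functions are studied in~\cite[Sect.~4]{Indices}.

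In~\cite{JSS}, the first result rests on the representation theorem of R.~Bojanic and E.~Seneta~\cite{BS}, a criterion of L.~de~Haan~\cite{Haan}, and a formula for the order of $M(t)$. The proof of the second is much longer. The function $t^{\rho(t)}$ is replaced by an analytic function with convexity properties, supplied by a theorem of L.S.~Maergoiz~\cite{Maergoiz}. An auxiliary sequence is obtained from it by Young conjugation and shown to be strongly regular, and this sequence is compared both with $\M$ and with a third one. One could also approach these results through Karamata's integration theorem, the monotone density theorem and the theorem on asymptotic inverses~\cite[Ch.~1]{BGT}, but then the work is done inside those theorems.

Our purpose is to prove both results, including the representation formula, without any of these tools. We write $M(t)$ as a maximum and rescale either $t$ or the variable of maximization. This gives the two inequalities of Lemma~\ref{lemScaling}. The first carries information from $M(t)$ to the quotients, and it serves for both theorems. The second carries information back. The passage from a proximate order to a sequence then takes one step: the quotients are the points at which $t^{\rho(t)}$ runs through an arithmetic progression. No smoothing or convexification of $t^{\rho(t)}$ is needed. The two results are Theorems~\ref{thDefine} and~\ref{thAdmit} below, and Remarks~\ref{remCredit1} and~\ref{remCredit2} identify the ideas taken from earlier work.

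Our comparison refers to the 2016 arXiv text of~\cite{JSS}. We know the version in~\cite{Thesis} through its restatement in~\cite{JKLS}, and have not examined the proofs in~\cite{Thesis} or in~\cite[Sect.~4]{Indices}.

\section{Preliminaries}

We put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For eventually positive functions or sequences, $f\sim g$ means that $f/g\to1$ at infinity, and $f\asymp g$ means that $f/g$ eventually lies between two positive constants.

\subsection{Proximate orders}

\begin{defi}
A \textit{proximate order} is a real function $\rho(t)$ on a half-line $(c,\infty)$ such that:
\begin{enumerate}[(A)]
\item $\rho$ is continuous and piecewise continuously differentiable,
\item $\rho(t)\ge0$,
\item $\rho(t)$ has a finite limit as $t\to\infty$,
\item $t\rho'(t)\log t\to0$ as $t\to\infty$.
\end{enumerate}
It is \textit{nonzero} when the limit in (C) is positive.
\end{defi}

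Only large values of $t$ matter, so $c$ may be increased at will. The exceptional points in (A) form a locally finite set, which is disregarded in limits involving derivatives. We write the limit of a nonzero proximate order as $1/\omega$, and \emph{throughout the paper $\omega$ denotes a number in $(0,\infty)$}.

The following fact is classical; see B.N.~Khabibullin~\cite{Khab} for a more general form of the equivalence.

\begin{lemma}\label{lemPO}
Let $\rho(t)$ satisfy (A), and put $V(t)=t^{\rho(t)}$. Then $\rho(t)$ is a proximate order with limit $1/\omega$ if, and only if, $tV'(t)/V(t)\to1/\omega$. In that case $V$ is eventually strictly increasing, it tends to infinity, and
\begin{equation}\label{eqSlope}
\log\frac{V(s)}{V(t)}=\Big(\frac1\omega+o(1)\Big)\log\frac st\qquad\text{as }\min(s,t)\to\infty.
\end{equation}
In particular, $V(\lambda t)\sim\lambda^{1/\omega}V(t)$ for every $\lambda>0$.
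\end{lemma}

\begin{proof}
Necessity follows from the identity
$$
\frac{tV'(t)}{V(t)}=\rho(t)+t\rho'(t)\log t.
$$
Conversely, suppose that the left side tends to $1/\omega$. This means that the derivative of $\varphi(u)=\log V(e^u)$ tends to $1/\omega$. By the mean value theorem, applied on each smooth piece, the slope of a chord of $\varphi$ tends to $1/\omega$ as both endpoints tend to infinity. This is~\eqref{eqSlope}. It gives the stated growth of $V$, and also $\rho(e^u)=\varphi(u)/u\to1/\omega$. So (C) holds, (B) holds for large $t$, and the identity yields (D).
\end{proof}

Since $1/\omega\neq0$, formula~\eqref{eqSlope} also controls $s/t$ in terms of $V(s)/V(t)$. We will use it in both directions.

\subsection{Weight sequences and associated functions}

\begin{defi}
A sequence $\M=(M_p)_{p\in\N_0}$ of positive numbers with $M_0=1$ is a \textit{weight sequence} if its quotients $m_p=M_{p+1}/M_p$ are nondecreasing (that is, $\M$ is logarithmically convex) and tend to infinity. Its \textit{associated function} is given by~\eqref{eqM}, and we put
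$$
\omega(\M):=\liminf_{p\to\infty}\frac{\log m_p}{\log p}.
$$
Two weight sequences $\M$ and $\LL$ are \textit{equivalent}, written $\M\approx\LL$, if there is $K\ge1$ such that $K^{-p}L_p\le M_p\le K^pL_p$ for all $p\in\N_0$.
\end{defi}

The quotients and the associated function of $\LL$ are denoted by $\ell_p$ and $L(t)$. Since $M_p=m_0\cdots m_{p-1}$, a weight sequence may be defined by giving its quotients, and $m_p\asymp\ell_p$ implies $\M\approx\LL$.

Consider the step function $m(x):=m_{\lfloor x\rfloor}$, $x\ge0$. We have
$$
\log\frac{t^p}{M_p}=\int_0^p\log\frac{t}{m(x)}\,dx.
$$
The integrand is nonincreasing, eventually negative, and constant between consecutive integers. Hence the supremum in~\eqref{eqM} is attained, and it does not change if real upper limits are allowed:
\begin{equation}\label{eqMax}
M(t)=\max_{y\ge0}\int_0^y\log\frac{t}{m(x)}\,dx.
\end{equation}
If $p\in\N$ and $m_{p-1}\le t\le m_p$, the integrand is nonnegative for $x<p$ and nonpositive for $x\ge p$. So the maximum is attained at $y=p$, and $M(t)=p\log t-\log M_p$. Consequently,
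\begin{equation}\label{eqDer}
tM'(t)=p\qquad\text{for }m_{p-1}<t<m_p,
\end{equation}
and
\begin{equation}\label{eqBeta}
M(m_p)=\int_0^p\log\frac{m_p}{m(x)}\,dx=p\beta_p,\qquad\text{where }\ \beta_p:=\log\frac{m_p}{M_p^{1/p}}.
\end{equation}
These formulas allow for repeated quotients. We also see that $M(t)$ is continuous, nondecreasing and unbounded, and that $d_{\M}(t)=\log M(t)/\log t$ satisfies (A) for large $t$. Thus Lemma~\ref{lemPO} applies to $\rho=d_{\M}$, with $V=M$.

\section{Sequences for which $d_{\M}$ is a nonzero proximate order}

\subsection{Two scaling inequalities}

For $t=m_p$, the maximum in~\eqref{eqMax} is attained at $y=p$. We now multiply one of these two variables by $\lambda$.

\begin{lemma}\label{lemScaling}
Let $\M$ be a weight sequence. For all $\lambda>0$ and $p\in\N$,
\begin{align}
p\log\lambda&\le M(\lambda m_p)-M(m_p),\label{eqFirst}\\
\Big(1-\frac1\lambda\Big)\beta_p&\le\frac1p\int_0^p\log\frac{m(\lambda x)}{m(x)}\,dx.\label{eqSecond}
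\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eqBeta}, the choice $t=\lambda m_p$, $y=p$ in~\eqref{eqMax} gives~\eqref{eqFirst}. The choice $t=m_p$, $y=\lambda p$ gives, after a change of variable,
$$
\frac{p\beta_p}{\lambda}=\frac{M(m_p)}{\lambda}\ge\int_0^p\log\frac{m_p}{m(\lambda x)}\,dx
=p\beta_p-\int_0^p\log\frac{m(\lambda x)}{m(x)}\,dx,
$$
which is~\eqref{eqSecond}.
\end{proof}

The factors $\log\lambda$ and $1-1/\lambda$ change sign at $\lambda=1$. Each inequality therefore provides an upper estimate when $\lambda>1$ and a lower estimate when $\lambda<1$.

\subsection{Characterization in terms of the quotients}

We can now prove~\cite[Th.~3.6]{JSS}.

\begin{theo}\label{thDefine}
For a weight sequence $\M$ and $\omega\in(0,\infty)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $d_{\M}(t)$ is a proximate order with limit $1/\omega$.
\item $\lim_{p\to\infty}\log\big(m_p/M_p^{1/p}\big)=\omega$.
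\item $(m_p)$ is regularly varying of index $\omega$, that is, $\lim_{p\to\infty}m_{\lfloor\lambda p\rfloor}/m_p=\lambda^\omega$ for every $\lambda>0$.
\item $\lim_{p\to\infty}m_{kp}/m_p=k^\omega$ for every integer $k\ge2$.
\end{enumerate}
When they hold, $\omega=\omega(\M)$.
\end{theo}

\begin{proof}
(b) $\Rightarrow$ (a) For $m_{p-1}<t<m_p$ and $p\ge2$, formulas \eqref{eqDer} and~\eqref{eqBeta} and the monotonicity of $M$ give
$$
\frac{p-1}{p}\,\beta_{p-1}\le\frac{M(t)}{tM'(t)}\le\beta_p.
$$
Both bounds tend to $\omega$, and Lemma~\ref{lemPO} applies.

(a) $\Rightarrow$ (c) Divide~\eqref{eqFirst} by $M(m_p)=p\beta_p$, which is positive for large $p$. By Lemma~\ref{lemPO} with $V=M$,
$$
\limsup_{p\to\infty}\frac{\log\lambda}{\beta_p}\le\lambda^{1/\omega}-1,\qquad\lambda>0.
$$
Now divide by $\log\lambda$. Letting $\lambda\to1^+$ we get $\limsup 1/\beta_p\le1/\omega$, and letting $\lambda\to1^-$ we get $\liminf1/\beta_p\ge1/\omega$. Thus $M(m_p)\sim\omega p$. For every $\lambda>0$ it follows that $M(m_{\lfloor\lambda p\rfloor})/M(m_p)\to\lambda$, and~\eqref{eqSlope} turns this into $m_{\lfloor\lambda p\rfloor}/m_p\to\lambda^\omega$.

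(c) $\Rightarrow$ (d) Take $\lambda=k$.

(d) $\Rightarrow$ (b) Fix $\lambda>0$, and let $k,n\in\N$ satisfy $k/n>\lambda$. For large $x$, the integer $q=\lfloor x/n\rfloor$ satisfies $nq\le x$ and $\lambda x\le kq$. Hence
$$
\frac{m(\lambda x)}{m(x)}\le\frac{m_{kq}/m_q}{m_{nq}/m_q}\longrightarrow\Big(\frac kn\Big)^\omega\qquad\text{as }x\to\infty.
$$
Letting $k/n$ decrease to $\lambda$, we see that the locally bounded function $\log(m(\lambda x)/m(x))$ has upper limit at most $\omega\log\lambda$ at infinity. The same is then true of its averages over $[0,p]$, and~\eqref{eqSecond} yields
$$
\limsup_{p\to\infty}\Big(1-\frac1\lambda\Big)\beta_p\le\omega\log\lambda,\qquad\lambda>0.
$$
Divide by $1-1/\lambda$. Letting $\lambda\to1^+$ we get $\limsup\beta_p\le\omega$, and letting $\lambda\to1^-$ we get $\liminf\beta_p\ge\omega$.

Finally, (a) and (b) give $\log p/\log m_p\sim\log M(m_p)/\log m_p=d_{\M}(m_p)\to1/\omega$, so $\omega(\M)=\omega$.
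\end{proof}

\begin{rema}\label{remCredit1}
The two-sided estimate in (b) $\Rightarrow$ (a) is also used in~\cite{JSS}. Letting $\lambda\to1^{\pm}$ in a convexity inequality is the classical device behind the monotone density theorem~\cite[Th.~1.7.2]{BGT}, and approximating $\lambda$ by rationals is standard for monotone functions. The relation between the increments $f(\lambda x)-f(x)$ and the difference $f(x)-\frac1x\int_0^xf$, used here for $f=\log m$, belongs to de Haan's theory; see~\cite{Haan} and~\cite[Ch.~3]{BGT}.
\end{rema}

\section{Sequences that admit a nonzero proximate order}

\begin{defi}[\cite{JSS}, Def.~4.1]
A weight sequence $\M$ \textit{admits} the proximate order $\rho(t)$ if $(\rho(t)-d_{\M}(t))\log t$ is bounded for large $t$ or, equivalently, if $M(t)\asymp t^{\rho(t)}$.
\end{defi}

\subsection{Weight sequences obtained from proximate orders}

\begin{prop}\label{propL}
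Let $\rho(t)$ be a proximate order with limit $1/\omega$, and put $V(t)=t^{\rho(t)}$. There is a weight sequence $\LL$ such that $V(\ell_p)=\omega p$ for all large $p$, and $d_{\LL}(t)$ is a proximate order with limit $1/\omega$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemPO}, $V$ is an increasing bijection from some half-line $[t_0,\infty)$ onto $[V(t_0),\infty)$. Define $\ell_p\ge t_0$ by $V(\ell_p)=\max(\omega p,V(t_0))$. These numbers are nondecreasing and tend to infinity. For $k\ge2$ and large $p$ we have $V(\ell_{kp})/V(\ell_p)=k$, so $\ell_{kp}/\ell_p\to k^\omega$ by~\eqref{eqSlope}. Theorem~\ref{thDefine} completes the proof.
\end{proof}

\subsection{Characterization of admissibility}

The equivalence of (e) and (f) below is~\cite[Th.~4.14]{JSS}. Condition (r) is the representation added in the formulation of~\cite{JKLS}, and it is not needed for that equivalence.

\begin{theo}\label{thAdmit}
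For a weight sequence $\M$ and $\omega\in(0,\infty)$, the following are equivalent:
\begin{enumerate}
\item[(e)] There is a weight sequence $\LL\approx\M$ such that $d_{\LL}(t)$ is a proximate order with limit $1/\omega$.
\item[(f)] $\M$ admits a proximate order with limit $1/\omega$.
\item[(r)] There are real sequences $(b_j)_{j\in\N}$ and $(\eta_j)_{j\in\N}$, the first bounded and the second tending to $\omega$, such that
$$
m_p=\exp\Big(b_{p+1}+\sum_{j=1}^{p+1}\frac{\eta_j}{j}\Big),\qquad p\in\N_0.
$$
\end{enumerate}
When they hold, $\omega=\omega(\M)$ and $\lim_{t\to\infty}d_{\M}(t)=1/\omega$.
\end{theo}

\begin{proof}
(e) $\Rightarrow$ (f) By~\eqref{eqM}, there is $K\ge1$ with $L(t/K)\le M(t)\le L(Kt)$ for all $t>0$. By Lemma~\ref{lemPO}, $L(K^{\pm1}t)\sim K^{\pm1/\omega}L(t)$. So $M(t)\asymp L(t)$, and $\M$ admits $d_{\LL}(t)$.

(f) $\Rightarrow$ (e) Let $\rho(t)$ be the admitted order, put $V(t)=t^{\rho(t)}$, and choose $A,B>0$ with $AV(t)\le M(t)\le BV(t)$ for large $t$. Dividing~\eqref{eqFirst} by $V(m_p)$ and using Lemma~\ref{lemPO}, we obtain
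$$
\limsup_{p\to\infty}\frac{p\log\lambda}{V(m_p)}\le B\lambda^{1/\omega}-A,\qquad\lambda>0.
$$
The choice $\lambda=2$ shows that $\limsup p/V(m_p)<\infty$. A choice of $\lambda\in(0,1)$ so small that the right side is negative shows that $\liminf p/V(m_p)>0$. Hence the sequence $\LL$ of Proposition~\ref{propL} satisfies
\begin{equation}\label{eqCompare}
V(m_p)\asymp p\asymp V(\ell_p).
\end{equation}
By~\eqref{eqSlope} we have $m_p\asymp\ell_p$, and so $\M\approx\LL$.

(f) $\Rightarrow$ (r) With the same $\LL$, the numbers $b_{p+1}=\log(m_p/\ell_p)$ are bounded. Put $\eta_1=\log\ell_0$ and $\eta_{p+1}=(p+1)\log(\ell_p/\ell_{p-1})$ for $p\in\N$. The sum in (r) telescopes to $\log\ell_p$, and~\eqref{eqSlope} gives $\eta_{p+1}\sim\omega(p+1)\log\frac{p}{p-1}\to\omega$.

(r) $\Rightarrow$ (e) A change in finitely many $\eta_j$ can be absorbed in $(b_j)$, so we may assume that $\eta_j\ge\omega/2$ for all $j$. Then $\ell_p:=\exp\big(\sum_{j=1}^{p+1}\eta_j/j\big)$ increases to infinity and $\ell_p\asymp m_p$. For $k\ge2$ we have $\log(\ell_{kp}/\ell_p)=\sum_{j=p+2}^{kp+1}\eta_j/j\to\omega\log k$, so Theorem~\ref{thDefine} applies to $\LL$.

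Finally, (r) gives $\log m_p\sim\omega\log p$, and (f) gives $d_{\M}(t)-\rho(t)\to0$.
\end{proof}

\begin{rema}\label{remCredit2}
The argument for (e) $\Rightarrow$ (f) is that of~\cite{JSS}. Taking values of an inverse function as quotients is also an idea from that paper~\cite[Prop.~4.13]{JSS}. There the function inverted is a Maergoiz function $V$, and the comparison with $\M$ passes through the sequence $\sup_{t>0}t^pe^{-V(t)}$. The direct estimate~\eqref{eqCompare} makes both of these unnecessary.
\end{rema}

Strong regularity was an intermediate step in the original proof. We close by recovering it as a consequence, together with the construction of strongly regular sequences from proximate orders. Following V.~Thilliez~\cite{Thilliez}, a weight sequence is \textit{strongly regular} if, for some $C>0$,
$$
M_{p+q}\le C^{p+q}M_pM_q\quad(p,q\in\N_0),\qquad
\sum_{q\ge p}\frac{1}{(q+1)m_q}\le\frac{C}{m_p}\quad(p\in\N_0).
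$$

\begin{coro}
A weight sequence that admits a nonzero proximate order is strongly regular. For every nonzero proximate order $\rho(t)$, the sequence $\LL$ of Proposition~\ref{propL} is strongly regular and satisfies $L(t)\sim t^{\rho(t)}$.
\end{coro}

\begin{proof}
Let $\M$ satisfy (f). By~\eqref{eqCompare}, $M(m_n)=O(n)$. The first inequality follows, because for $n=p+q\ge1$ formulas \eqref{eqM} and~\eqref{eqBeta} give
$$
\frac{M_n}{M_pM_q}=\frac{m_n^p}{M_p}\cdot\frac{m_n^q}{M_q}\cdot e^{-M(m_n)}\le e^{M(m_n)}.
$$
By (r), with all $\eta_j\ge\omega/2$, there is $c>0$ such that $m_q\ge c\,m_p\big(\frac{q+1}{p+1}\big)^{\omega/2}$ for $q\ge p$. The second inequality then follows from $\sum_{q\ge p}(q+1)^{-1-\omega/2}\le(1+2/\omega)(p+1)^{-\omega/2}$.

For the sequence $\LL$, Theorem~\ref{thDefine}(b) and~\eqref{eqBeta} give $L(\ell_p)\sim\omega p\sim V(\ell_p)$. By monotonicity, both $L(t)$ and $V(t)$ equal $(1+o(1))\omega p$ uniformly for $\ell_p\le t\le\ell_{p+1}$. Thus $L(t)\sim V(t)=t^{\rho(t)}$. In particular $\LL$ admits $\rho(t)$, so it is strongly regular.
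\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT} N.H.~Bingham, C.M.~Goldie and J.L.~Teugels, \textit{Regular Variation}, Encyclopedia of Mathematics and its Applications 27, Cambridge University Press, 1987.

\bibitem{BS} R.~Bojanic and E.~Seneta, A unified theory of regularly varying sequences, Math. Z. 134 (1973), 91--106.

\bibitem{Haan} L.~de~Haan, \textit{On Regular Variation and its Application to the Weak Convergence of Sample Extremes}, Mathematical Centre Tracts 32, Amsterdam, 1970.

\bibitem{Thesis} J.~Jim\'enez-Garrido, \textit{Applications of regular variation and proximate orders to ultraholomorphic classes, asymptotic expansions and multisummability}, PhD thesis, Universidad de Valladolid, 2018.

\bibitem{JKLS} J.~Jim\'enez-Garrido, S.~Kamimoto, A.~Lastra and J.~Sanz, Multisummability in Carleman ultraholomorphic classes by means of nonzero proximate orders, arXiv:1807.09832.

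\bibitem{JS} J.~Jim\'enez-Garrido and J.~Sanz, Strongly regular sequences and proximate orders, J. Math. Anal. Appl. 438 (2016), 920--945; arXiv:1510.05844.

\bibitem{JSS} J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl, Log-convex sequences and nonzero proximate orders, J. Math. Anal. Appl. 448 (2017), 1572--1599; arXiv:1607.08027.

\bibitem{Indices} J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl, Indices of O-regular variation for weight functions and weight sequences, arXiv:1806.01605.

\bibitem{Khab} B.N.~Khabibullin, Variations on the proximate order, arXiv:1912.00746.

\bibitem{LMS} A.~Lastra, S.~Malek and J.~Sanz, Summability in general Carleman ultraholomorphic classes, J. Math. Anal. Appl. 430 (2015), 1175--1206.

\bibitem{Maergoiz} L.S.~Maergoiz, Indicator diagram and generalized Borel--Laplace transforms for entire functions of a given proximate order, St. Petersburg Math. J. 12 (2001), 191--232.

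\bibitem{Sanz} J.~Sanz, Flat functions in Carleman ultraholomorphic classes via proximate orders, J. Math. Anal. Appl. 415 (2014), 623--643; arXiv:1402.2627.

\bibitem{Thilliez} V.~Thilliez, Division by flat ultradifferentiable functions and sectorial extensions, Results Math. 44 (2003), 169--188.

\end{thebibliography}

\end{document}
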